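# Minimax Regret for Adversarial Markov Decision Processes with Aggregate Feedback and Unknown Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the minimax regret of episodic reinforcement learning when losses are adversarial, transitions are unknown, and only the total loss of each episode is observed. With horizon $H$, $S$ states per stage, $A$ actions and $T$ episodes, we give a polynomial-time procedure whose expected regret is $O(H^2\sqrt{SAT})$ plus a term that grows as $\log^2 T$. The leading term matches the lower bound for known transitions up to an absolute constant. It improves the bound $\tilde O(H^3S\sqrt{AT})$ of Lancewicki and Mansour by a factor of $H\sqrt S$. At the cost of the square root of a logarithm, the bound holds with high probability against adaptive adversaries. The procedure adapts the exposure mappings and difference estimators used in causal inference under interference. When the auxiliary variable of the difference estimator is the most recently observed outcome, errors in the exposure probabilities matter only through their changes over time. A transition model whose accuracy does not improve with $T$ is then sufficient.

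## 1. Introduction

We study a learner who makes a sequence of decisions in an unknown environment and is told only how well the sequence did as a whole. A course of treatment may be assessed once, at its end, and a dialogue may receive a single rating. The learner must then work out which decisions were responsible for the outcome, and the standard of assessment may change from one episode to the next.

Cohen, Kaplan, Koren and Mansour (2021) formalized this problem as an adversarial Markov decision process with *aggregate bandit feedback*. For known transitions, Lancewicki and Mansour (2025) showed that the minimax regret is $H^2\sqrt{SAT}$ up to logarithms. For unknown transitions they obtained $\tilde O(H^3S\sqrt{AT})$, which left open how much it costs not to know the transitions. We show that it costs at most a constant factor once $T$ exceeds a polynomial in $H$, $S$ and $A$.

Our starting point is the framework of Aronow and Samii (2017) for experiments under interference. They separate the treatments that a design assigns from the exposures that units receive. They then estimate contrasts between exposures by inverse probability weighting, with a difference estimator as a refinement. An episode has the same structure. The policy is a design that assigns an action to every state. Whether a state receives its action depends on the assignments made at other states. The quantity needed for learning is the contrast in the episode's outcome between the actions at a state.

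The new difficulty is that the exposure probabilities depend on the unknown transitions. Substituting estimates ordinarily produces a bias in every episode, and bounding these biases one at a time costs a factor of $\sqrt S$. We choose the auxiliary variable of the difference estimator so that the biases can be summed by parts. We also choose the exposure mapping so that the error in the weights moves much more slowly than the weights do. The resulting estimator performs as well as one that uses the true exposure probabilities.

## 2. Related Literature

Aggregate feedback was introduced for stochastic losses by Efroni, Merlis and Mannor (2021). Cohen et al. (2021) obtained $\sqrt T$ regret for adversarial losses, with large powers of $H$, $S$ and $A$. The closest work to ours is Lancewicki and Mansour (2025). From them we take the observation that the mean total loss given a visit can replace the action-value function in policy optimization. Ito et al. (2025) study adaptation to stochastic losses, and Liu, Wei and Zhou (2026) obtain $\sqrt T$ regret efficiently in linear models. We know of no earlier procedure that attains $H^2\sqrt{SAT}$ under aggregate feedback with unknown transitions, even up to logarithms.

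More is known under *stepwise* feedback, where the loss of every visited state-action pair is observed. Zimin and Neu (2013) treated known transitions. The gap for unknown transitions left by Jin et al. (2020) was recently closed by Li and Tsuchiya (2026) and Zhang (2026). The optimal power of $S$ was also obtained by Tiapkin, Chzhen and Stoltz (2025) under full information, and by Kulkarni et al. (2026), who delay the use of observations. Levy et al. (2026) develop a model-free approach based on self-normalization. Table 1 places our result among the known minimax rates.

| Feedback | Known transitions | Unknown transitions |
|---|---|---|
| Stepwise | $H\sqrt{SAT}$ | $H^{3/2}\sqrt{SAT}$ |
| Aggregate | $H^2\sqrt{SAT}$ | $H^2\sqrt{SAT}$ (this paper) |

*Table 1. Minimax regret for large $T$, with $S$ counted per stage and logarithms ignored.*

Several of our components are borrowed. The difference estimator comes from survey sampling (Särndal, Swensson and Wretman, 1992) and is related to the augmented estimators of Robins, Rotnitzky and Zhao (1994). Wei and Luo (2018) use the last observed loss as an auxiliary variable, to reduce variance when sampling probabilities are known. We also use implicit exploration (Neu, 2015), dilated bonuses (Luo, Wei and Lee, 2021), a linearized Tsallis-entropy update (Zimmert and Marinov, 2024), and the device of treating part of a model as known after enough visits (Kearns and Singh, 2002). Our contribution is the comparison between estimated and true exposure weights in Sections 4 and 5, and the regret bound that follows from it.

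## 3. Policies and Exposure Mappings

States are divided into $H\ge2$ layers of at most $S$ states each, and the first layer is $\{s_1\}$. There are $A\ge2$ actions. We write $z=(s,a)$ for a state-action pair and put $N=HSA$. From a pair $z$ in layer $h<H$, the process moves to layer $h+1$ according to an unknown distribution $P(\cdot\mid z)$.

For a function $F$ on states, let $PF(z)=\sum_{s'}P(s'\mid z)F(s')$, with $PF=0$ on layer $H$. For a function $F$ on pairs and weights $k$ on the actions at $s$, let $\langle k,F\rangle=\sum_a k(a)F(s,a)$. A policy $\pi$ draws the action at $s$ from $\pi(\cdot\mid s)$, and $q^\pi(z)$ is its probability of visiting $z$.

In episode $t=1,\dots,T$, an adversary chooses a loss function $\ell_t$ on pairs with values in $[0,1]$, and the learner chooses a policy $\pi_t$. An *oblivious* adversary fixes all losses in advance, while an *adaptive* one may use the history. The learner observes the trajectory $z_{t,1},\dots,z_{t,H}$ and a single outcome $Y_t$. We write $\mathrm E_t$ for expectation given the history, $\ell_t$ and $\pi_t$.

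**Condition 1 (Aggregate feedback).** $Y_t\in[0,1]$, and its conditional mean given the history, $\ell_t$, $\pi_t$ and the trajectory is $H^{-1}\sum_h\ell_t(z_{t,h})$.

In the standard model, $Y_t$ equals this mean. Condition 1 also allows a noisy or one-bit rating. The regret is
$$
R_T=\max_\pi\sum_{t=1}^T\sum_z\big(q^{\pi_t}(z)-q^\pi(z)\big)\ell_t(z).
$$

We first construct a working model of the transitions. Fix $\delta\in(0,1]$. Define $M_{H+1}=0$, $M_h=1080+(1+1/H)M_{h+1}$ and $M=M_1$, so that $1080H\le M\le2160H$. Put
$$
L=\log\frac{8NST}{\delta},\qquad \beta=\frac1{AH^2M},\qquad \alpha=\frac{\beta}{2H},\qquad n_0=\Big\lceil\frac{12L}{\alpha^2}\Big\rceil .
$$

Let $n_t(z)$ count the visits to $z$ before episode $t$. A transition $(z,s')$ becomes *certified* at the start of the first episode $t$ before which it has occurred $n_0$ times. At that moment we set $\hat P_t(s'\mid z)=n_0/n_t(z)$, and we never revise this value. Uncertified transitions have $\hat P_t(s'\mid z)=0$. Let $u_t(z)=\min\{1,2Sn_0/n_t(z)\}$, read as $1$ when $n_t(z)=0$.

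Let $G_t$ be the event that the following hold for all $i\le t$:

- every transition certified in episode $i$ satisfies $e^{-\alpha}\le P(s'\mid z)/\hat P_i(s'\mid z)\le e^\alpha$;
- for every $z$, the transitions from $z$ that are uncertified in episode $i$ have total probability at most $u_i(z)$.

This event is determined before episode $t$. Write $G=G_T$.

**Lemma 3.1.** $\Pr(G)\ge1-\delta/4$.

Proofs are collected in Appendix A.

We say that $z$ is *exposed* in episode $t$, and write $J_t(z)=1$, if the trajectory reaches $z$ using only certified transitions. Otherwise $J_t(z)=0$. Nothing is required of the trajectory after $z$. Let $J_t(s)=\sum_aJ_t(s,a)$.

The exposure probability $p_t=\mathrm E_tJ_t$ is unknown. Its working counterpart $\hat p_t$ is obtained by summing, over all paths from $s_1$ to the given state or pair, the product of the $\pi_t$ and $\hat P_t$ factors. On $G_t$,
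$$
1-\beta\le\prod\frac{P(s'\mid z)}{\hat P_t(s'\mid z)}\le1+\beta\quad\text{along every certified path segment.}\tag{1}
$$
In particular, $\hat p_t/2\le p_t\le 3\hat p_t/2$.

## 4. Causal Contrasts and Difference Estimators

Let $Q_t(z)$ be $H^{-1}$ times the expected loss $\ell_t$ from $z$ onward under $\pi_t$. Our estimand is the contrast
$$
\tau_t(z)=\langle\pi_t,Q_t\rangle-Q_t(z).
$$
The following lemma shows that these contrasts determine the regret and are identified by the exposures.

**Lemma 4.1.** For every policy $\pi$,
$$
\sum_z\big(q^{\pi_t}(z)-q^\pi(z)\big)\ell_t(z)=H\sum_zq^\pi(z)\tau_t(z).
$$
If $\pi_t>0$ and Condition 1 holds, there is a function $U_t$ with values in $[0,1]$ such that $\mathrm E_t[J_t(z)Y_t]=p_t(z)U_t(z)$ and $\tau_t(z)=\langle\pi_t,U_t\rangle-U_t(z)$.

Fix $\gamma>0$ and put $\sigma_t(s,a)=\sqrt{A\pi_t(a\mid s)}$. Define the working and true weights, and their difference, by
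$$
\hat w_t=\frac1{\hat p_t+\gamma(1+\sigma_t)},\qquad w_t=\frac1{p_t+\gamma(1+\sigma_t)},\qquad \varepsilon_t=\hat w_t-w_t .
$$

Our auxiliary variable $m_t(z)$ is the outcome of the last episode in which $z$ was exposed. Thus $m_1=0$ and $m_{t+1}=m_t+J_t(Y_t-m_t)$. The difference estimator of $U_t$ and its infeasible counterpart are
$$
\hat U_t=m_t+\hat w_tJ_t(Y_t-m_t),\qquad \tilde U_t=m_t+w_tJ_t(Y_t-m_t).\tag{2}
$$
The residual $J_t(Y_t-m_t)$ is the increment of a bounded sequence. This gives a comparison that holds for every realization.

**Proposition 4.1.** For any pair $z$, suppressed from the notation, and any real numbers $k_1,\dots,k_T$,
$$
\Big|\sum_{t=1}^Tk_t(\hat U_t-\tilde U_t)\Big|\le|k_T\varepsilon_T|+\sum_{t<T}|k_{t+1}\varepsilon_{t+1}-k_t\varepsilon_t| .
$$

An error that stays constant is therefore paid for only once. Because certified entries are never revised, each path keeps the same ratio (1) for all time. The next lemma converts this property into a bound on changes in $\varepsilon_t$.

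**Lemma 4.2.** Let $\mu,\mu'$ be nonzero nonnegative measures on a finite set, and let $|g-1|\le\beta\le1/2$. Put $\varepsilon(\mu)=1/\mu(1)-1/\mu(g)$. Then
$$
|\varepsilon(\mu)|\le\frac{2\beta}{\mu(1)},\qquad|\varepsilon(\mu)-\varepsilon(\mu')|\le10\beta\,\frac{\|\mu-\mu'\|_1}{\mu(1)\mu'(1)} .
$$

We apply this to the measure $\mu_{t,z}$ that gives each path from $s_1$ to $z$ its working probability under $(\pi_t,\hat P_t)$, and gives mass $\gamma(1+\sigma_t(z))$ to one extra point. Take $g$ to be the ratio (1) on certified paths and $1$ elsewhere. Then $\mu_{t,z}(1)=1/\hat w_t(z)$ and $\mu_{t,z}(g)=1/w_t(z)$.

## 5. Bonuses and Policy Updates

The procedure starts from the uniform policy. Before episode $t$ it computes
$$
\nu_t(a\mid s)=\frac{\pi_t(a\mid s)\sigma_t(s,a)}{\langle\pi_t,\sigma_t\rangle},\qquad f_t=\gamma(1+\sigma_t)\hat w_t,\qquad b_t(z)=f_t(z)+\langle\pi_t+\nu_t,f_t\rangle .
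$$
Here $0<f_t\le1$ and $0<b_t\le3$. The bonus $b_t$ is large at rarely exposed pairs. It is propagated backward: for $z=(s,a)$ in layer $h$,
$$
B_t(z)=360\,b_t(z)+\Big(1+\frac1H\Big)\min\big\{M_{h+1},\ e^\alpha\hat P_tB_t(z)+Mu_t(z)\big\},\qquad B_t(s)=\langle\pi_t,B_t\rangle.\tag{3}
$$

After playing $\pi_t$, the procedure forms $c_t=\hat U_t-B_t$ and sets
$$
\pi_{t+1}(a\mid s)=\pi_t(a\mid s)\big(1+x_t(z)\big),\qquad x_t(z)=\frac\gamma8\,\sigma_t(z)\big(\langle\nu_t,c_t\rangle-c_t(z)\big).\tag{4}
$$
It then updates $m_t$, the counts and the working model. Each episode takes $O(HS^2A)$ arithmetic operations.

**Condition 2 (Small steps).** $\gamma\le1/(3AHM)$.

The remaining results of this section assume Conditions 1 and 2.

**Lemma 5.1.** The following hold for every realization.

(a) $0\le B_t\le M_h$ on layer $h$, $|x_t|\le1/2$, and $\pi_{t+1}$ is a strictly positive policy.

(b) $\sum_z\hat p_t(z)b_t(z)\le6\gamma N$.

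(c) For every $z$,
$$
\sum_t\big(\langle\pi_t,c_t\rangle-c_t(z)\big)\le\frac{32}\gamma+\frac\gamma4\sum_t\sigma_t(z)\big(\langle\nu_t,c_t\rangle-c_t(z)\big)^2 .
$$

We next bound the movement of the weights. One episode can change the policy by a constant factor in each of $H$ layers, so the probability of a single path can change by an exponential factor. The weights nevertheless move slowly in expectation.

Let $\mu'_{t,z}$, $\hat w'_t$ and $\varepsilon'_t$ be defined like their unprimed versions, using the new policy $\pi_{t+1}$ but the certified transitions of episode $t$. Put $D_t(z)=\|\mu_{t,z}-\mu'_{t,z}\|_1$.

**Lemma 5.2.** On $G_t$, for every $z$,
$$
\mathrm E_t|x_t(z)|\le\gamma\sqrt A\,M,\qquad \beta\,\mathrm E_t\big[D_t(z)\hat w_t(z)\hat w'_t(z)\big]\le4\gamma\hat w_t(z).
$$

Define the estimated contrasts $\hat\tau_t(z)=\langle\pi_t,\hat U_t\rangle-\hat U_t(z)$ and $\tilde\tau_t(z)=\langle\pi_t,\tilde U_t\rangle-\tilde U_t(z)$. The next proposition is the central step. It shows that the bonus covers the whole cost of not knowing the exposure probabilities.

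**Proposition 5.1.** For every $z$ and $y\ge1$, the following holds on $G$, outside an event of probability at most $2e^{-y}$:
$$
\Big|\sum_t\big(\hat\tau_t(z)-\tilde\tau_t(z)\big)\Big|\le280\sum_tb_t(z)+\frac{72y}\gamma .
$$

Combining it with Lemma 5.1(c) gives a regret inequality at each pair. Put $\theta=1/(3H)$ and
$$
X_z=\sum_t\big[\tau_t(z)+(1-\theta)B_t(z)-(1+\theta)B_t(s)-292\,b_t(z)\big].
$$

**Proposition 5.2.** For every $z$ and $y\ge1$, $\Pr\big(G\cap\{X_z>110y/\gamma\}\big)\le4e^{-y}$.

## 6. Regret Bounds

### 6.1 Upper Bounds

We now state the main result. If the indicated value of $\gamma$ violates Condition 2, the learner may play arbitrarily.

**Proposition 6.1.** There is an absolute constant $C$ such that the following hold under Condition 1, for every $P$ and every $T$.

(a) With $\delta=1/T$ and $\gamma=1/\sqrt{SAT}$, against any oblivious adversary,
$$
\mathrm E R_T\le C\big(H^2\sqrt{SAT}+H^{11}S^2A^3L^2\big).
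$$

(b) With $\gamma=\sqrt{L/(SAT)}$, against any adaptive adversary, with probability at least $1-\delta$,
$$
R_T\le C\big(H^2\sqrt{SATL}+H^{11}S^2A^3L^2\big).
$$

### 6.2 The Minimax Rate

The lower bound is due to Lancewicki and Mansour (2025) and rests on the correlated-noise construction of Cohen, Hazan and Koren (2017). We include a short proof of the logarithm-free form that we need.

**Proposition 6.2.** There is an absolute constant $c_0>0$ such that, if $T\ge512H^2SA$, every learner in the standard model has $\mathrm ER_T\ge c_0H^2\sqrt{SAT}$ for some $P$ and some oblivious adversary. This holds even if the learner knows $P$.

The two propositions together give the rate.

**Corollary 6.1.** If $T\ge H^{18}S^3A^5\log^4(8HS^2AT^2)$, the minimax expected regret against oblivious adversaries, with aggregate feedback and unknown transitions, lies between two absolute constant multiples of $H^2\sqrt{SAT}$.

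## 7. Conclusion

Under aggregate feedback, known and unknown transitions have the same minimax regret for large $T$, up to a constant. Together with the results for stepwise feedback in Table 1, this shows that observing only the total loss costs a factor of $\sqrt H$, up to logarithms, when transitions are unknown.

The estimator (2) is the reason a coarse model suffices. Its cumulative error depends on how fast the error in the weights changes, and our exposure mapping makes that change slow. We have not optimized the constants or the additive term, and both are large. The minimax regret below the threshold of Corollary 6.1 remains open.

## Appendix A. Proofs

We use three standard martingale inequalities. Let $\xi_t$ be adapted and let $y>0$. Each of the following holds with probability at least $1-e^{-y}$:
$$
\begin{aligned}
&\textstyle\sum\xi_t\le2\sum\mathrm E_t\xi_t+\kappa y&&\text{if }0\le\xi_t\le\kappa,&&\text{(C1)}\\
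&\textstyle\sum\mathrm E_t\xi_t\le2\sum\xi_t+2\kappa y&&\text{if }0\le\xi_t\le\kappa,&&\text{(C2)}\\
&\textstyle\sum(\mathrm E_t\xi_t-\xi_t)\le\sum\mathrm E_t\xi_t^2/(2\kappa)+2\kappa y&&\text{if }|\xi_t|\le\kappa.&&\text{(C3)}
\end{aligned}
$$
They follow from Markov's inequality for exponential supermartingales, using $e^v\le1+2v$ and $e^{-v}\le1-v/2$ on $[0,1]$, and $e^v\le1+v+v^2$ on $[-1,1]$. When a conditional moment bound holds only on $G_t$, we apply the inequality to $\xi_t\mathbf 1_{G_t}$. This is allowed because $G_t$ is determined before episode $t$.

### A.1 Proof of Lemma 3.1

Generate the successors of the successive visits to each $z$ from an i.i.d. sequence with law $P(\cdot\mid z)$. Let $K$ count the occurrences of $s'$ among the first $n$ terms, and let $\lambda=nP(s'\mid z)$. By Bernstein's inequality and a union bound, with probability at least $1-2NSTe^{-L}=1-\delta/4$, for all $z$, $s'$ and $n\le T$,
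$$
|K-\lambda|\le\sqrt{2\lambda L}+L\le\frac{\alpha\lambda}4+\frac{3L}\alpha\le\frac\alpha4(\lambda+n_0).
$$
At certification $K=n_0$. Both $\lambda/n_0$ and $n_0/\lambda$ are then at most $(1+\alpha/4)/(1-\alpha/4)\le e^\alpha$. Before certification $K<n_0$, so $\lambda\le2n_0$. Summing over at most $S$ successors gives the bound $u_t(z)$. ∎

### A.2 Proof of Lemma 4.1

Let $V_t(s)=\langle\pi_t,Q_t\rangle$. Then $\tau_t(z)=V_t(s)-PV_t(z)-\ell_t(z)/H$. For any function $F$ on states, telescoping along a trajectory gives
$$
\sum_zq^\pi(z)\big(F(s)-PF(z)\big)=F(s_1).\tag{5}
$$
Taking $F=V_t$ proves the first claim.

If $p_t(s)>0$, let $U_t(z)=\mathrm E_t[Y_t\mid J_t(z)=1]$. The event $J_t(s)=1$ depends only on the path up to $s$, and the action at $s$ is drawn independently of that path. By the Markov property, $U_t(s,a)-Q_t(s,a)$ is the expected normalized loss before $s$ given $J_t(s)=1$. This does not depend on $a$, so it cancels from the contrast. If $p_t(s)=0$, take $U_t(s,\cdot)=Q_t(s,\cdot)$. ∎

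### A.3 Proofs of Proposition 4.1 and Lemma 4.2

By (2), $\hat U_t-\tilde U_t=\varepsilon_t(m_{t+1}-m_t)$. Since $m_1=0$, summation by parts gives
$$
\sum_tk_t(\hat U_t-\tilde U_t)=k_T\varepsilon_Tm_{T+1}-\sum_{t<T}(k_{t+1}\varepsilon_{t+1}-k_t\varepsilon_t)m_{t+1}.
$$
The proposition follows from $0\le m_t\le1$.

The first bound in the lemma follows from $|\mu(g)-\mu(1)|\le\beta\mu(1)$. For the second, put $\Delta=\mu'-\mu$ and $\rho=\mu(1)\mu'(1)/(\mu(g)\mu'(g))$. Then
$$
\varepsilon(\mu)-\varepsilon(\mu')=\frac{(1-\rho)\Delta(1)+\rho\,\Delta(1-g)}{\mu(1)\mu'(1)} .
$$
Since $(1+\beta)^{-2}\le\rho\le(1-\beta)^{-2}$, we have $|1-\rho|\le6\beta$ and $\rho\le4$. Also $|\Delta(1)|\le\|\Delta\|_1$ and $|\Delta(1-g)|\le\beta\|\Delta\|_1$. ∎

### A.4 Proof of Lemma 5.1

Fix $t$ and $s$, and suppress them. Since $\sum_a\sigma(a)^2=A$, we have $\sigma\le\sqrt A$, $\sum_a\sigma(a)\le A$, and $\langle\pi,\sigma\rangle=A^{-1}\sum_a\sigma(a)^3\ge1$. Also $\sigma(a)\pi(a')\le A^{-1}\max\sigma^3\le\langle\pi,\sigma\rangle$. Hence
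$$
\nu\le\sigma\pi\le\sqrt A\,\pi,\qquad\sigma(a)\nu(a')\le\sigma(a').\tag{6}
$$

(a) The bound on $B$ follows from (3) and $b\le3$.

Write $x=x^0+x^1$, where $x^0$ is the contribution of $m-B$ to (4) and $x^1$ is the contribution of $\hat wJ(Y-m)$. The definition of $\nu$ gives $\langle\pi,x^0\rangle=\langle\pi,x^1\rangle=0$. Let
$$
j(a)=J(a)\hat w(a)+\langle\nu,J\hat w\rangle .
$$
At most one action at $s$ is exposed, and $(1+\sigma)\hat w\le1/\gamma$. With (6), this gives $j\le2/\gamma$ and $\sigma j\le2J(s)/\gamma$. Therefore
$$
|x^0|\le\frac{\gamma\sqrt A\,M}4\le\frac14,\qquad|x^1|\le\frac\gamma8\,\sigma j\le\frac{J(s)}4 .\tag{7}
$$
This proves (a).

(b) We have $\hat p(s,a)f(a)\le\gamma(1+\sigma(a))$. By (6),
$$
\sum_a\hat p(s,a)b(s,a)\le\sum_a(2+\sigma(a))\,\hat p(s,a)f(a)\le\gamma\sum_a(2+\sigma(a))(1+\sigma(a))\le6\gamma A .
$$
Sum over at most $HS$ states.

(c) For $z=(s,a)$, let $\Phi_t=\pi_t(a\mid s)^{-1/2}+\sum_{a'}\pi_t(a'\mid s)^{1/2}$, and write $\eta=\gamma/8$. For $|x|\le1/2$ we have $\sqrt{1+x}\le1+x/2$ and $(1+x)^{-1/2}\le1-x/2+x^2$. Substituting (4) gives
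$$
\Phi_{t+1}-\Phi_t\le-\frac{\eta\sqrt A}2\big(\langle\pi_t,c_t\rangle-c_t(z)\big)+\eta^2\sqrt A\,\sigma_t(z)\big(\langle\nu_t,c_t\rangle-c_t(z)\big)^2 .
$$
Sum over $t$, and use $\Phi_1=2\sqrt A$ and $\Phi_{T+1}\ge0$. ∎

### A.5 Proof of Lemma 5.2

Suppress $t$. On $G_t$ we have $\mathrm E_t[J\hat w]\le3/2$, so $\mathrm E_tj\le3$. By (7), $\mathrm E_t|x^1|\le3\gamma\sqrt A/8$. Adding the bound on $x^0$ proves the first claim.

For the second claim we pass through the intermediate policy $\pi''=\pi(1+x^1)$. Let $\hat p''$ and $\hat p'$ be the working probabilities under $(\pi'',\hat P_t)$ and $(\pi_{t+1},\hat P_t)$. For a state or pair $o$, let $D^1(o)$ be the sum, over paths from $s_1$ to $o$, of the absolute difference between their working probabilities under $\pi''$ and $\pi$. Write $\hat p(o\mid z')$ and $\hat p''(o\mid z')$ for the working probabilities of reaching $o$ from $z'=(s',a')$. By (1), these are at most $2$.

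A difference of two products can be telescoped from either end. This gives two bounds:
$$
D^1(o)\le\sum_{z'}\hat p(z')\,|x^1(z')|\,\hat p''(o\mid z'),\qquad
D^1(o)\le\sum_{z'}\hat p''(s')\,\pi(a'\mid s')\,|x^1(z')|\,\hat p(o\mid z').\tag{8}
$$

The first yields a bound for every realization. The definition of $\nu$ gives $\langle\pi,\sigma j\rangle=2\langle\pi,\sigma J\hat w\rangle$ at every state. At most $H$ pairs are exposed, and $\hat p\hat w\le1$. Hence
$$
D^1(o)\le2\cdot\frac\gamma8\cdot2\sum_{z'}\sigma(z')J(z')\hat p(z')\hat w(z')\le\frac{\gamma H\sqrt A}2 .\tag{9}
$$

The second yields a relative bound in expectation. Using $\hat p''(s')\le\hat p(s')+D^1(s')$, then (7) and (9),
$$
\mathrm E_t\big[\hat p''(s')|x^1(z')|\big]\le\frac{3\gamma\sqrt A}8\,\hat p(s')+\frac{\gamma H\sqrt A}2\cdot\frac{p(s')}4\le\gamma H\sqrt A\,\hat p(s').
$$
Since $\sum_{z'}\hat p(z')\hat p(z\mid z')\le H\hat p(z)$, we obtain
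$$
\mathrm E_tD^1(z)\le\gamma H^2\sqrt A\,\hat p(z).\tag{10}
$$

Next, $\pi_{t+1}/\pi''=1+x^0/(1+x^1)$ is within $\gamma\sqrt AM/3$ of one. By Condition 2, a product of at most $H$ such ratios is within $\kappa=\gamma H\sqrt AM/2\le1/2$ of one. The paths therefore contribute at most $D^1+\kappa\hat p''\le\frac32D^1+\kappa\hat p$ to $D(z)$. The extra point contributes $\gamma|\sigma_{t+1}-\sigma|\le\gamma\sigma|x|$. By (10), the first claim, and $M\ge H$,
$$
\mathrm E_tD(z)\le2\gamma H\sqrt AM\big(\hat p(z)+\gamma\sigma(z)\big)\le\frac{2\gamma H\sqrt AM}{\hat w(z)} .\tag{11}
$$

Finally, put $\zeta=\hat p''(z)+\gamma(1+\sigma(z))\ge\gamma$. Since $\hat p'\ge\hat p''/2$ and $\sigma_{t+1}\ge\sigma/2$, we have $1/\hat w'(z)\ge\zeta/2$. By (9),
$$
1/\hat w(z)\le\zeta+\gamma H\sqrt A/2\le H\sqrt A\,\zeta .
$$
Thus $\hat w'\le2H\sqrt A\,\hat w$. With (11), $\mathrm E_t[D\hat w\hat w']\le4AH^2M\gamma\hat w=4\gamma\hat w/\beta$. ∎

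### A.6 Proof of Proposition 5.1

Fix $z=(s,a)$. Let $k_t$ be either $\pi_t(\cdot\mid s)$ for all $t$, or the point mass at $a$ for all $t$. In both cases $|k_{t+1}-k_t|\le k_t|x_t|\le k_t/2$. Define
$$
W_t=\langle k_t,\hat w_t\rangle\le1/\gamma,\qquad v_t=\langle k_{t+1},D_t\hat w_t\hat w'_t\rangle+\langle|k_{t+1}-k_t|,\hat w_t\rangle .
$$
We work on $G$ and split the step from $t$ to $t+1\le T$ into two parts. Certified entries are never revised, so one function $g$ serves in Lemma 4.2 for all the measures below.

*Change of policy.* Lemma 4.2 and the inequality $|\hat w'_t-\hat w_t|\le D_t\hat w_t\hat w'_t$ give, with the sum taken over the actions at $s$,
$$
\sum\big|k_{t+1}\varepsilon'_t-k_t\varepsilon_t\big|\le10\beta v_t,\qquad\langle k_{t+1},\hat w'_t\rangle\le W_t+v_t .
$$

*Change of model.* Certification only adds paths, so $\mu_{t+1}\ge\mu'_t$ pointwise at every pair. The distance between these measures is thus the difference of their total masses. Lemma 4.2 gives $|\varepsilon_{t+1}-\varepsilon'_t|\le10\beta(\hat w'_t-\hat w_{t+1})$, and hence
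$$
\langle k_{t+1},|\varepsilon_{t+1}-\varepsilon'_t|\rangle\le10\beta\,(v_t+W_t-W_{t+1}).
$$

Apply Proposition 4.1 to each action and add. The terms $W_t-W_{t+1}$ telescope, and $\langle k_T,|\varepsilon_T|\rangle\le2\beta/\gamma$. Therefore
$$
\Big|\sum_t\langle k_t,\hat U_t-\tilde U_t\rangle\Big|\le\frac{12\beta}\gamma+20\beta\sum_{t<T}v_t .\tag{12}
$$

By Lemma 5.2, $\beta\,\mathrm E_tv_t\le6\gamma W_t+\beta\sqrt AM\gamma W_t\le7\gamma W_t$ on $G_t$. Also $D_t\le1/\hat w_t+1/\hat w'_t$, so $v_t\le3/\gamma$. By (C1), outside an event of probability $e^{-y}$, the right side of (12) is at most $280\gamma\sum_tW_t+36y/\gamma$.

Finally, $\gamma W_t\le\langle k_t,f_t\rangle$, and the two choices of $k_t$ give values of $\langle k_t,f_t\rangle$ whose sum is at most $b_t(z)$. Adding the two bounds proves the proposition. ∎

### A.7 Proof of Proposition 5.2

*The infeasible estimator.* By Lemma 4.1,
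$$
\mathrm E_t\tilde U_t-U_t=\gamma(1+\sigma_t)w_t(m_t-U_t).
$$
On $G_t$ we have $w_t\le2\hat w_t$, so this is at most $2f_t$ in absolute value. Hence $\tau_t(z)\le\mathrm E_t\tilde\tau_t(z)+2b_t(z)$.

The part of $\tilde\tau_t(z)$ that is not determined before episode $t$ is
$$
\xi_t=\sum_{a'}\big(\pi_t(a'\mid s)-\mathbf 1\{a'=a\}\big)\,w_t(s,a')J_t(s,a')\big(Y_t-m_t(s,a')\big).
$$
At most one term is nonzero. Thus $|\xi_t|\le1/\gamma$, and on $G_t$,
$$
\mathrm E_t\xi_t^2\le w_t(z)+\langle\pi_t,w_t\rangle\le2b_t(z)/\gamma .
$$
By (C3) and Proposition 5.1, the following holds on $G$ outside an event of probability $3e^{-y}$:
$$
\sum_t\tau_t(z)\le\sum_t\hat\tau_t(z)+283\sum_tb_t(z)+\frac{74y}\gamma .\tag{13}
$$

*The policy update.* We have $\langle\pi_t,c_t\rangle-c_t(z)=\hat\tau_t(z)+B_t(z)-B_t(s)$. Splitting $c_t$ into its three terms in Lemma 5.1(c) gives
$$
\sum_t\big(\hat\tau_t(z)+B_t(z)-B_t(s)\big)\le\frac{32}\gamma+\sum_t\gamma\sigma_t(z)\Big[1+j_t(z)^2+\big(B_t(z)-\langle\nu_t,B_t\rangle\big)^2\Big].
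$$
We bound the three contributions on $G$.

First, $\hat p_t\le2$ and $\gamma(1+\sigma_t)\le1$, so $\gamma\sigma_t\le3f_t\le3b_t$.

Second, $\gamma\sigma_tj_t^2\le4/\gamma$ by Section A.4. By (6),
$$
\mathrm E_t[\gamma\sigma_t(z)j_t(z)^2]\le3\gamma\sigma_t(z)\big(\hat w_t(z)+\langle\nu_t^2,\hat w_t\rangle\big)\le3\big(f_t(z)+\langle\nu_t,f_t\rangle\big)\le3b_t(z).
$$
By (C1), these terms sum to at most $6\sum_tb_t(z)+4y/\gamma$, outside an event of probability $e^{-y}$.

Third, (6) and Condition 2 give
$$
\gamma\sigma_t(z)\big(B_t(z)-\langle\nu_t,B_t\rangle\big)^2\le\gamma\sqrt AM\big(B_t(z)+\sqrt AB_t(s)\big)\le\theta\big(B_t(z)+B_t(s)\big).
$$

Adding these bounds to (13) gives $X_z\le(32+78y)/\gamma\le110y/\gamma$. ∎

### A.8 Proof of Proposition 6.1

If Condition 2 fails, then $T\le9AH^2M^2L$, and the trivial bound $R_T\le HT$ is covered by the additive term. Assume therefore that it holds.

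On $G$, both entries of the minimum in (3) are at least $PB_t(z)$. Moreover $360(1-\theta)\ge292$ and $(1-\theta)(1+1/H)\ge1+\theta$. Hence
$$
(1-\theta)B_t(z)-292\,b_t(z)\ge(1+\theta)PB_t(z),
$$
and so
$$
\sum_t\tau_t(z)\le X_z+(1+\theta)\sum_t\big(B_t(s)-PB_t(z)\big).
$$
Multiply by $q^\pi(z)$ and sum over $z$. By Lemma 4.1 and (5), the regret against any policy $\pi$ is at most
$$
H\sum_zq^\pi(z)X_z+2H\sum_tB_t(s_1).\tag{14}
$$

We now bound the second term. Unroll (3), using $(1+1/H)^He^{H\alpha}\le5$. By Lemma 5.1(b) and $\hat p_t\le2q^{\pi_t}$,
$$
B_t(s_1)\le5\sum_z\hat p_t(z)\big(360\,b_t(z)+Mu_t(z)\big)\le10800\,\gamma N+10M\sum_zq^{\pi_t}(z)u_t(z).
$$
Along the realized trajectories, a harmonic sum gives $\sum_t\sum_hu_t(z_{t,h})\le N(1+2Sn_0L)$. By (C2), outside an event of probability $e^{-L}\le\delta/8$, we have $\sum_t\sum_zq^{\pi_t}(z)u_t(z)=O(NSn_0L)$. Since $M=O(H)$ and $n_0=O(A^2H^8L)$, the second term of (14) is then
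$$
O\big(\gamma H^2SAT+H^{11}S^2A^3L^2\big).\tag{15}
$$

For (b), apply Proposition 5.2 with $y=L$ to every pair. The additional failure probability is at most $4Ne^{-L}\le\delta/2$. Since $\sum_zq^\pi(z)=H$, the first term of (14) is at most $110H^2L/\gamma$ for all $\pi$ simultaneously. Substituting $\gamma$ gives the claim.

For (a), the best policy in hindsight is not random. Integrating Proposition 5.2 gives $\mathrm E[\max(X_z,0)\mathbf 1_G]\le330/\gamma$, so the first term of (14) contributes at most $330H^2/\gamma$ in expectation. The event on which $G$ or (15) fails contributes at most $\delta HT=H$. Substituting $\gamma$ completes the proof. ∎

### A.9 Proof of Proposition 6.2

Let layers $2,\dots,H$ have $S$ states each, and let every transition be uniform. For each state $s$ in these layers, draw a good action $a^*(s)$ independently and uniformly. Put
$$
n=\Big\lceil\frac{3T}{2SA}\Big\rceil,\qquad\Delta=\frac H{12\sqrt{48n}}\le\frac12 .
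$$
Let $\xi_t$ be i.i.d. with density $\varphi^2$, where $\varphi(v)=\sqrt{96}\,\min(v,\tfrac12-v)$ on $[0,\tfrac12]$ and $\varphi=0$ elsewhere. Set $\ell_t=\xi_t$ on layer 1, and $\ell_t(s,a)=\xi_t+\Delta\mathbf 1\{a\ne a^*(s)\}$ on the other layers. Then $Y_t$ equals $\xi_t$ plus $\Delta/H$ times the number of bad actions played.

Since $\int(\varphi')^2=48$, the Hellinger affinity between two translates of $\varphi^2$ at distance $\Delta/H$ is at least $\rho=1-24\Delta^2/H^2$.

Fix $s$ and the good actions at all other states. We compare three laws of the history:

- $\mathbb P_a$, under which $a^*(s)=a$;
- $\mathbb P_0$, under which every action at $s$ is charged $\Delta$;
- $\mathbb P'_a$, which differs from $\mathbb P_0$ only in that the first $n$ plays of $(s,a)$ are not charged.

Let $N_a$ count the plays of $(s,a)$. The event $\{N_a\ge n\}$ has the same probability under $\mathbb P_a$ and $\mathbb P'_a$. On every history, the conditional laws of an outcome under $\mathbb P'_a$ and $\mathbb P_0$ differ in at most $n$ episodes. Backward induction over episodes shows that the affinity of these two laws is at least $\rho^n$. Their total variation distance is therefore at most
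$$
\sqrt{1-\rho^{2n}}\le\sqrt{48n}\,\Delta/H=1/12 .
$$

Under $\mathbb P_0$ the expectations of the $N_a$ sum to $T/S$. Markov's inequality gives $A^{-1}\sum_a\mathbb P_0(N_a\ge n)\le2/3$. Hence, with probability at least $1/4$, the good action at $s$ is played at most $n-1\le3T/(4S)$ times.

The number of visits to $s$ is binomial with mean $T/S\ge512$. By Chebyshev's inequality it is at least $7T/(8S)$ with probability at least $7/8$. So with probability at least $1/8$, bad actions are played at $s$ at least $T/(8S)$ times.

Summing over the $(H-1)S$ states, the expected regret is at least $\Delta(H-1)T/64$. Since $n\le3T/(SA)$, this is at least $c_0H^2\sqrt{SAT}$. Some fixed loss sequence gives at least this average. ∎

## References

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11. arXiv:1305.6156.

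Cohen, A., Hazan, T. and Koren, T. (2017). Tight bounds for bandit combinatorial optimization. *COLT*.

Cohen, A., Kaplan, H., Koren, T. and Mansour, Y. (2021). Online Markov decision processes with aggregate bandit feedback. *COLT*.

Efroni, Y., Merlis, N. and Mannor, S. (2021). Reinforcement learning with trajectory feedback. *AAAI*.

Ito, S., Jamieson, K., Luo, H., Maiti, A. and Tsuchiya, T. (2025). Adapting to stochastic and adversarial losses in episodic MDPs with aggregate bandit feedback. arXiv preprint.

Jin, C., Jin, T., Luo, H., Sra, S. and Yu, T. (2020). Learning adversarial Markov decision processes with bandit feedback and unknown transition. *ICML*. arXiv:1912.01192.

Kearns, M. and Singh, S. (2002). Near-optimal reinforcement learning in polynomial time. *Machine Learning* 49.

Kulkarni, A., Nguyen, K., Chang, W. and Dai, Y. (2026). Introducing feedback delays to non-delayed adversarial MDPs: Optimal $\sqrt S$ and $\sqrt K$ dependencies in tabular and linear AMDPs. arXiv:2611.17214.

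Lancewicki, T. and Mansour, Y. (2025). Near-optimal regret using policy optimization in online MDPs with aggregate bandit feedback. arXiv preprint.

Levy, O., Rosenberg, A., Cohen, A. and Mansour, Y. (2026). Improved regret in adversarial MDPs via model-free self-normalized policy optimization. arXiv:2611.36067.

Li, M. and Tsuchiya, T. (2026). Minimax optimal regret bound for adversarial MDPs with unknown transitions. arXiv:2611.36511.

Liu, H., Wei, C.-Y. and Zhou, H. (2026). A computationally efficient and rate-optimal algorithm for adversarial linear MDPs with (aggregate) bandit feedback. arXiv:2610.30801.

Luo, H., Wei, C.-Y. and Lee, C.-W. (2021). Policy optimization in adversarial MDPs: Improved exploration via dilated bonuses. *NeurIPS*.

Neu, G. (2015). Explore no more: Improved high-probability regret bounds for non-stochastic bandits. *NeurIPS*.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89.

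Särndal, C.-E., Swensson, B. and Wretman, J. (1992). *Model Assisted Survey Sampling*. Springer.

Tiapkin, D., Chzhen, E. and Stoltz, G. (2025). Narrowing the gap between adversarial and stochastic MDPs via policy optimization. *AISTATS*. arXiv:2407.05704.

Wei, C.-Y. and Luo, H. (2018). More adaptive algorithms for adversarial bandits. *COLT*.

Zhang, M. (2026). B²OMD: Near-optimal regret guarantee for adversarial MDPs with unknown transitions and bandit feedback. arXiv:2611.38473.

Zimin, A. and Neu, G. (2013). Online learning in episodic Markovian decision processes by relative entropy policy search. *NeurIPS*.

Zimmert, J. and Marinov, T. V. (2024). Incentive-compatible bandits: Importance weighting no more. arXiv:2405.06480.
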